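\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\setenumerate[0]{label=(\roman*)}

\begin{document}

\title{The tower height in Roth's theorem with popular differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that if $N\ge N_0(\epsilon)$, then every subset of $[N]$ of density $\alpha$ contains at least $(\alpha^3-\epsilon)N$ three-term arithmetic progressions that share a nonzero common difference. Fox, Pham and Zhao showed that the least such $N_0(\epsilon)$ is a tower of twos of height $\Theta(\log(1/\epsilon))$.

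We determine this height up to an additive constant. It is $\log_\lambda(1/\epsilon)+O(1)$, where $\lambda\in[9,18)$ is the best constant in a cubic inequality for functions on the circle. For the same problem over all abelian groups of odd order, the height is $(1+o(1))\log_{36}(1/\epsilon)$. We also describe how the height depends on $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r(n)$ be the largest density of a subset of $[n]=\{1,\dots,n\}$ with no nontrivial three-term arithmetic progression (3-AP). Roth \cite{Ro} proved that $r(n)\to0$. We now know that
\begin{equation}\label{eq:roth}
\exp\big(-O(\sqrt{\log n})\big)\le r(n)\le \exp\big(-(\log n)^{1/6-o(1)}\big).
\end{equation}
The lower bound is due to Behrend \cite{Be}. The upper bound is due to Raghavan \cite{Ra}, following Kelley and Meka \cite{KM} and Bloom and Sisask \cite{BS}.

Behrend's example shows that a dense set can have far fewer 3-APs than a random set of the same density. Bergelson, Host and Kra \cite{BHK} asked whether such a shortage can affect all common differences at once. Green showed that it cannot.

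\begin{theorem}[Green \cite{Gr}]\label{th:green}
For every $\epsilon>0$ there is a least positive integer $N_0(\epsilon)$ with the following property. If $N\ge N_0(\epsilon)$ and $A\subset[N]$ has density $\alpha$, then for some $d\ne0$ at least $(\alpha^3-\epsilon)N$ integers $x$ satisfy $x,x+d,x+2d\in A$.
\end{theorem}

Green's proof, by arithmetic regularity, bounds $N_0(\epsilon)$ by a tower of twos of height $\epsilon^{-O(1)}$. For the analogous problem in $\FF_p^n$, Fox and Pham \cite{FP1} found that a tower is needed and that its height has order $\log(1/\epsilon)$. The leading constants in their two bounds differ by a factor of $52$. Fox, Pham and Zhao \cite{FPZ} then proved that the height of $N_0(\epsilon)$ lies between $c\log(1/\epsilon)$ and $C\log(1/\epsilon)$. To our knowledge this has remained the best estimate, and the ratio of the height to $\log(1/\epsilon)$ was not known to converge.

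We find the height up to a bounded error. For a function $g$ on $\TT=\mathbb R/\ZZ$, put $\Lambda(g)=\E_{x,y}[g(x)g(x+y)g(x+2y)]$. Let $\lambda$ be the largest number such that
\begin{equation}\label{eq:cube}
\E g^3+(\lambda-1)\Lambda(g)\ge\lambda(\E g)^3
\end{equation}
for all continuous $g\colon\TT\to[0,\infty)$. Lemma~\ref{lem:cube} shows that $9\le\lambda<18$. Write $\log^*x$ for the least $k$ such that a tower of twos of height $k$ is at least $x$.

\begin{theorem}\label{th:main}
For all $0<\epsilon<1/2$,
\[
\log^*N_0(\epsilon)=\log_\lambda(1/\epsilon)+O(1).
\]
\end{theorem}

\subsection{Detailed statement of results}

We prove both bounds with the density as a second parameter. Let $N_0(\alpha,\epsilon)$ be the least positive integer such that, for $N\ge N_0(\alpha,\epsilon)$, every $A\subset[N]$ of density at least $\alpha$ contains at least $(\alpha^3-\epsilon)N$ 3-APs with the same nonzero difference. Then $N_0(\epsilon)=\max_\alpha N_0(\alpha,\epsilon)$, and $N_0(\alpha,\epsilon)=1$ if $\epsilon\ge\alpha^3$. Define
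\[
\cR(\alpha)=\sum_{2\le j\le\log_2(1/\alpha)}\frac1{\log_2(1/r(2^j))}.
\]

\begin{theorem}[Upper bound for intervals]\label{th:upper}
There is a constant $C$ such that, whenever $0<\epsilon<\alpha^3\le1$,
\[
\log^*N_0(\alpha,\epsilon)\le\log_\lambda(\alpha^3/\epsilon)+40\,\cR(\alpha)+C.
\]
\end{theorem}

\begin{theorem}[Lower bound for intervals]\label{th:lower}
There are constants $c,C,\alpha_0>0$ such that, whenever $0<\alpha\le\alpha_0$ and $0<\epsilon\le\alpha^3/2$,
\[
\log^*N_0(\alpha,\epsilon)\ge\log_\lambda(\alpha^3/\epsilon)+c\,\cR(\alpha)-C.
\]
\end{theorem}

Roth's theorem gives $40\cR(\alpha)\le3\log_\lambda(1/\alpha)+O(1)$. Hence Theorem~\ref{th:upper} implies the upper bound in Theorem~\ref{th:main}. The lower bound is the case $\alpha=\alpha_0$ of Theorem~\ref{th:lower}.

The two theorems also show that the height needed to guarantee half of the random count is $\Theta(\cR(\alpha))$ as $\alpha\to0$. By \eqref{eq:roth}, this is between $c\sqrt{\log(1/\alpha)}$ and $(\log(1/\alpha))^{5/6+o(1)}$. In $\FF_p^n$, for fixed $p\ge19$, the corresponding height has order $\log\log(1/\alpha)$ \cite{FP2}.

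Let $N_{\rm odd}(\epsilon)$ be the least positive integer such that the conclusion of Theorem~\ref{th:green} holds, with $[N]$ replaced by $G$, for every abelian group $G$ of odd order $N\ge N_{\rm odd}(\epsilon)$. Its height is $\Theta(\log(1/\epsilon))$ by \cite{FP1,FPZ}. Here the leading constant has a closed form.

\begin{theorem}[Abelian groups]\label{th:groups}
There is a constant $C$ such that, for all $0<\epsilon<1/2$,
\[
\log_{36}(1/\epsilon)-C\le\log^*N_{\rm odd}(\epsilon)\le\log_{36}(1/\epsilon)+\log^*(1/\epsilon)+C.
\]
The lower bound is witnessed by the groups $\FF_3^n$.
\end{theorem}

We have no closed form for $\lambda$, although Lemma~\ref{lem:model} reduces its computation to any given accuracy to a finite-dimensional problem. We also do not know whether the term $\log^*(1/\epsilon)$ in Theorem~\ref{th:groups} can be removed.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:overview} describes the proofs and their relation to earlier work. The upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:prep} supplies the building blocks for the lower bound in intervals. The constructions in $\FF_3^n$ and in $[N]$ are in Sections~\ref{sec:vector} and~\ref{sec:intervals}.

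\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Averages and Fourier transforms.} We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t\in\TT$ to $0$. On a compact abelian group, $\E$ is the Haar average, $\wh g(\chi)=\E[g\overline\chi]$, and $\Lambda(g)$ is defined as on $\TT$. Thus $\Lambda(g)=\sum_\chi\wh g(\chi)^2\,\overline{\wh g(\chi^2)}$ for real $g$. For a periodic function on $\ZZ$, $\E$ is the average over a period.

\smallskip
\noindent\textbf{Towers.} Suppose that $x_0$ is large. If $x_{i+1}\ge\exp(\sqrt{x_i})$ for all $i$, then $\log^*x_i\ge i$. If $x_{i+1}=\exp(x_i^7)$ for all $i$, then $\log^*x_i\le i+\log^*x_0+O(1)$. To see this, consider $x_i^{1/3}$ and $x_i^8$, respectively.

\smallskip
\noindent\textbf{Roth's function.} Put $\psi(t)=\log_2(1/r(2^{\lfloor t\rfloor}))$. This is nondecreasing, since $r(2n)\le r(n)$, and $0<\psi(t)\le t$ for $t\ge2$.

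\smallskip
\noindent\textbf{Concentration.} We use McDiarmid's inequality \cite{Mc}. If a function of $n$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its expectation by $t$ or more with probability at most $2\exp(-2t^2/(nb^2))$.

\smallskip
\noindent\textbf{Constants.} All implied constants are absolute, as are the positive constants $c$ and $C$, which may change from line to line.

\section{Overview of strategy}\label{sec:overview}

Rescale a set without popular differences to a function of mean $1$. Fox and Pham \cite{FP1} track the mean cube of this function at finer and finer scales. Each new scale costs one exponential, and Schur's inequality shows that the excess of the mean cube over $1$ doubles at each scale. Fox, Pham and Zhao \cite{FPZ} carry this out with Bohr sets. The matching constructions in both papers insert random dilates of a model function with few 3-APs, one scale at a time. We keep this framework and make the rates on the two sides agree. The use of Roth-type and Behrend-type bounds once the mean cube is large comes from \cite{FP2}.

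\subsection{Upper bound}

Schur's inequality gives \eqref{eq:cube} with $2$ in place of $\lambda$. It is a pointwise inequality, so it applies directly on Bohr sets. We have no pointwise proof of \eqref{eq:cube}, so we transfer it to Bohr sets instead (Proposition~\ref{prop:local}). Near each point we approximate our function by a function of a few characters. We then pigeonhole over many scales, in the spirit of \cite{Ta}, to find one on which most of these tuples of characters equidistribute in a torus. All these scales together cost only one exponential.

An error that is fixed in terms of $\epsilon$ would add $\log^*(1/\epsilon)$ to the height. To avoid this in intervals, we keep every error proportional to the excess mean cube, and we run the iteration from the finest scale to the coarsest (Proposition~\ref{prop:step}).

\subsection{Lower bound}

We cut $[N]$ into windows. The $j$th window carries random dilates of a near-extremizer for \eqref{eq:cube}. For the differences assigned to level $j$, its shortage of 3-APs pays for the surplus in the earlier windows. The lengths of the windows then need to grow only by a factor $\lambda+\delta_j$, with $\sum\delta_j<\infty$. As in \cite{FPZ}, the model functions are trigonometric polynomials, so that different dilates are exactly uncorrelated.

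\section{Upper bound}\label{sec:upper}

In this section $G$ is either $\ZZ$ or a finite abelian group of odd order. Put $\lambda_G=\lambda$ in the first case and $\lambda_G=6$ in the second. Norms and convolutions on $G$ use counting measure. The group $\wh G=\mathrm{Hom}(G,\TT)$ has its Haar probability measure, and $\wh h(\xi)=\sum_xh(x)e(-\xi(x))$. We fix a positive integer $L$. If $G$ is finite, we take $L=|G|$ and put $|y|=0$ for every $y\in G$, so that all conditions on distances become vacuous.

Define
\[
p(t_0,t_1,t_2)=\prod_i(1+t_i)-1-\sum_it_i,\qquad w(t)=p(t,t,t)=3t^2+t^3.
\]
On $[-1,\infty)$ the function $w$ is convex and $w(t)\ge2t^2$. For finitely supported $h\colon G\to[-1,\infty)$, put
\[
D_d(h)=\sum_xp\big(h(x),h(x+d),h(x+2d)\big),\qquad W(h)=D_0(h)=\sum_xw(h(x)).
\]
The AM--GM inequality gives $|D_d(h)|\le\sum(3h^2+|h|^3)\le2W(h)$.

A \emph{$K$-kernel} is a probability measure $\phi$ on $\{d:|d|\le L\}$ with $\wh\phi\ge0$ and $\phi(0)\le K/L$. Such kernels exist for all $K\ge1$. Put $D_\phi=\sum_d\phi(d)D_d$, and let $D^K(h)$ be the supremum of $D_\phi(h)$ over $K$-kernels. For a kernel $\phi$ we have
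\begin{equation}\label{eq:split}
D_\phi(h)=\int|\wh h(\xi)|^2\big(2\wh\phi(\xi)+\wh\phi(2\xi)\big)\,d\xi+T_\phi(h,h,h),
\end{equation}
where $T_\phi(f_0,f_1,f_2)=\sum_{x,d}\phi(d)f_0(x)f_1(x+d)f_2(x+2d)$. Expand $\phi$ in characters and use $\int|\wh\phi|=\phi(0)$ and the usual Fourier bound for 3-APs. This gives
\begin{equation}\label{eq:count}
|T_\phi(f_0,f_1,f_2)|\le\phi(0)\|\wh{f_0}\|_\infty\|f_1\|_2\|f_2\|_2,
\end{equation}
and the same holds with the indices on the right permuted.

\subsection{The cube inequality}

A closed subgroup $X$ of a torus is \emph{admissible} if $\wh X$ is torsion-free (when $G=\ZZ$) or has no element of order $2$ (when $G$ is finite). So $X$ is a torus in the first case, and the product of a torus and a group of odd order in the second.

\begin{lemma}\label{lem:cube}
We have $9\le\lambda<17.9$. If $X$ is admissible and $g\colon X\to[0,\infty)$ is continuous, then \eqref{eq:cube} holds with $\lambda_G$ in place of $\lambda$.
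\end{lemma}

\begin{proof}
We may assume $\E g=1$. Put $v=\E(g-1)^2$. By Cauchy--Schwarz, $\E g^3-1\ge(\E g^2)^2-1=2v+v^2$.

On $\TT$, let $a_k=|\wh g(k)|$ for $k\ge1$, so that $\sum a_k^2=v/2$. Splitting the indices by the parity of their $2$-adic valuation gives $\sum a_k^2a_{2k}^2\le(v/4)^2$. Hence
\begin{equation}\label{eq:v32}
1-\Lambda(g)\le2\sum_{k\ge1}a_k^2a_{2k}\le v^{3/2}/\sqrt8\le(2v+v^2)/8,
\end{equation}
and $\lambda\ge9$. Next, with $x=2\pi t$ and $u=\cos x$, take
\begin{align*}
g(t)&=1-0.72\cos x-0.44\cos2x+0.1\cos3x+0.06\cos5x\\
&=0.08(1-u)(18+9u-2u^2-12u^3-12u^4)\ge0.
\end{align*}
Here $\E g^3-1=0.960888$ and $1-\Lambda(g)=0.057024$, so $\lambda<17.9$.

If $g$ is a trigonometric polynomial on $\TT^s$ and $n$ is large, then $t\mapsto g(t,nt,\dots,n^{s-1}t)$ has the same three averages in \eqref{eq:cube} as $g$. By Fej\'er's theorem, \eqref{eq:cube} therefore holds on every torus.

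Finally, suppose that $\wh X$ has no element of order $2$. We must show that $2v+v^2\ge5(1-\Lambda(g))$. For $\chi\ne1$, the characters $1,\chi^2,\chi^{-2}$ are distinct, so $|\wh g(\chi^2)|\le\sqrt{v/2}$. Thus $1-\Lambda(g)\le v\sqrt{v/2}$, which suffices when $v\le1/2$.

For $v\ge1/2$ it suffices to prove $1-\Lambda(g)\le v/2$. Write $\wh g(\chi)=a\zeta$ with $a\ge0$ and $|\zeta|=1$, and put $b=-\mathrm{Re}(\zeta^2\overline{\wh g(\chi^2)})$. The function $f=\mathrm{Re}(\zeta\chi)$ satisfies $\E gf=a$ and $\E gf^2=(1-b)/2$. Hence $a^2\le(1-b)/2$, and so
\[
a^2b\le a^2/3+b^2/6.
\]
Indeed, this is clear if $b\le1/3$, and otherwise it follows from $(1-b)(3b-1)\le b^2$. Since $\chi\mapsto\chi^2$ is injective, summing over $\chi\ne1$ gives $1-\Lambda(g)\le v/3+v/6$.
\end{proof}

Call a triple $(a,b,\theta)$ of nonnegative numbers \emph{valid} if, for every admissible $X$ and every continuous $P\colon X\to[-1,\infty)$,
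\begin{equation}\label{eq:valid}
a\,w(\E P)\le\E\,w(P)+b\,\E_{x,y}\,p\big(P(x),P(x+y),P(x+2y)\big)+\theta.
\end{equation}

\begin{lemma}\label{lem:valid}
The triple $(\lambda_G,\lambda_G-1,0)$ is valid. If $G=\ZZ$, then $(1/(64r(n)^2),n^5,Cn^{10})$ is valid for every $n$. If $G$ is finite, then $(36,C,C)$ is valid.
\end{lemma}

\begin{proof}
Put $g=1+P$ and $m=\E g$. The quantities $w(\E P)$, $\E w(P)$ and $\E p$ are obtained by subtracting $3m-2$ from $m^3$, $\E g^3$ and $\Lambda(g)$. So the first claim is Lemma~\ref{lem:cube}.

Suppose that every set $S\subset X$ of measure at least $\varrho$ has $\Lambda(1_S)\ge\kappa$. Take $S=\{g\ge m/2\}$, so that $\E[g1_S]\ge m/2$. If $S$ has measure less than $\varrho$, then $m^3/8\le\varrho^2\E g^3$ by H\"older's inequality. Otherwise $\Lambda(g)\ge\kappa m^3/8$. In both cases
\begin{equation}\label{eq:rothineq}
2am^3\le\E g^3+b\Lambda(g),\qquad\text{where }a=1/(16\varrho^2)\text{ and }b\ge1/(\kappa\varrho^2).
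\end{equation}
This implies \eqref{eq:valid} with $\theta=2a+\max_{m\ge0}(3(1+b)m-am^3)$.

On a torus we may take $\varrho=2r(n)$ and $\kappa=r(n)/n^2$, by the argument of Varnavides \cite{Va}. Indeed, with probability at least $r(n)$, more than $r(n)n$ of the points $x+y,\dots,x+ny$ lie in $S$. The indices of these points then contain one of the at most $n^2$ nontrivial 3-APs in $[n]$, and each of those gives a uniformly random 3-AP in $X$. Since $r(n)\ge1/n$, the second claim follows.

For finite groups of odd order and $\varrho=1/24$, an absolute $\kappa>0$ exists by Roth's theorem in its counting form, a consequence of the arithmetic removal lemma \cite{Gr}. Then \eqref{eq:rothineq} passes to all admissible $X$ by taking Riemann sums over subgroups of odd order.
\end{proof}

\subsection{Bohr sets}

Let $Q$ be an even positive integer, and a power of $2$ if $G$ is finite. Multiplication by $Q$ is injective on $G$, so $z/Q$ makes sense for $z\in Q\cdot G$.

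\begin{definition}
A sequence $\mu_0,\dots,\mu_J$ of symmetric probability measures on $\{y:|y|\le L/2\}$ is a \emph{$(Q,\rho)$-chain} if, whenever $i<j$ and $z\in\supp\mu_j$, we have $z\in Q\cdot G$ and $\|\mu_i(\cdot+z/Q)-\mu_i\|_1\le\rho$.
\end{definition}

For finite $S\subset\wh G$, let $B(t)=\{y:|y|\le tL\text{ and }\|\xi(y)\|\le t\text{ for all }\xi\in S\}$.

\begin{lemma}\label{lem:chain}
Let $K\ge C$, $|S|\le K^5$ and $J,Q,1/\rho\le K$. There is a $(Q,\rho)$-chain $\mu_0,\dots,\mu_J$, supported on $B(K^{-4})$, with $\|\mu_j\|_\infty\le\exp(K^7)/L$ for all $j$.
\end{lemma}

\begin{proof}
For $t\le1/4$, the pigeonhole principle gives $|B(t)|\ge(t/2)^{|S|+1}L$ and $|B(2t)|\le4^{|S|+1}|B(t)|$. Put $t_j=K^{-5-9j}$ and $n=\lceil K^7\rceil$. As in Bourgain's construction of regular Bohr sets \cite{Bo}, there is $t_j'\in[t_j,2t_j]$ with
\[
|B(t_j'+t_j/n)|\le4^{(|S|+1)/n}|B(t_j')|\le(1+\rho/2)|B(t_j')|.
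\]
Translation by an element of $B(t_j/n)$ then moves the uniform measure on $B(t'_j)$ by at most $\rho$ in $\ell^1$. Let $\mu_j$ be uniform on $Q^j\cdot B(t_j')$. For $i<j$ we have $Q^{j-1-i}\cdot B(t_j')\subset B(t_i/n)$, so this is a chain. Its support lies in $B(K^{-4})$, and $(2/t_j)^{|S|+1}\le\exp(K^7)$.
\end{proof}

\subsection{A local form of the cube inequality}

Let $\nu(h)$ be the number of points of $G$ within distance $L$ of $\supp h$.

\begin{proposition}\label{prop:local}
For each $M\ge C$ there are $J,Q,\rho$, with $J,Q,1/\rho\le\exp\exp(M^C)$, for which the following holds. Let $\mu_0,\dots,\mu_J$ be a $(Q,\rho)$-chain, and let $h\colon G\to[-1,M]$ be finitely supported. Then there is $j$ such that, with $\phi=\mu_j*\mu_j$, every valid triple satisfies
\[
aW(h*\mu_0)\le W(h)+bD_\phi(h)+\theta\nu(h)+O\big((1+a+b)M^{-2}\|h\|_2^2\big).
\]
\end{proposition}

\begin{proof}
Put $H=\|h\|_2^2$ and
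\[
\tau=M^{-6},\quad R=\lceil M^{30}\rceil,\quad\omega=(6R+1)^{M^8},\quad\gamma=\omega^{-4},\quad\ell=\lceil\omega\tau^{-2}\rceil+1,\quad J=1+\ell\lceil1/\tau\rceil.
\]
Step 4 will specify an integer $q_0=\exp(M^{O(1)})$ that depends only on $M$. Take $Q=q_0!$ if $G=\ZZ$, and $Q=2^{q_0}$ otherwise. Put $\rho=\gamma^2/(Qq_0)$.

\smallskip
\noindent\textbf{Step 1: local models.} For $s\ge0$, let $\cF_s$ consist of the functions $\Phi\circ\xi$, where $\xi\colon G\to\TT^s$ is a homomorphism and $\Phi\colon\TT^s\to[-1,M]$ is $20M$-Lipschitz in each coordinate. This class is invariant under translation, and $\cF_0$ consists of constants. Put $h_x(y)=h(x+y)$ and
\[
\mathcal E_j(x)=\min_{s\ge0,\ g\in\cF_s}\Big(\E_{y\sim\mu_j}\big(h_x(y)-g(y)\big)^2+\tau s\Big).
\]
The minimum exists by compactness. Comparison with $g=0$ gives $0\le\sum_x\mathcal E_j(x)\le H$. So there are $i\ge1$ and $i'=i+\ell\le J$ with $\sum_x\mathcal E_i(x)-\sum_x\mathcal E_{i'}(x)\le\tau H$.

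Let $(s_x,g_x)$ attain $\mathcal E_i(x)$, and put $u_x=h_x-g_x$. For a family of functions $f_x$, write $\langle f\rangle=\sum_x\E_{y\sim\mu_i}f_x(y)$. We have
\[
s_x\le M^8,\qquad\sum_xs_x\le H/\tau,\qquad\langle u^2\rangle\le H,\qquad\langle g^2\rangle\le4H.
\]
If $s_x=0$, then $g_x$ is the constant $(h*\mu_i)(x)$. Hence $\sum_x\|g_x\|_\infty^2\le2M^2H/\tau$. It follows that $\sum_x|f_x(y)f'_x(y')|=O(M^2H/\tau)$ for all $y,y'$ and all $f,f'\in\{h,g,u\}$.

The summands below are bounded by $O(M)$ times averages of such products. Suppose that we translate a variable with law $\mu_j$ or $\mu_j*\mu_j$ by a sum of $O(Q)$ elements $\pm z/Q$, where each $z$ is in the support of a later measure of the chain. Then the sum over $x$ changes by $O(Q\rho M^3H/\tau)=O(\tau H)$. We call such a substitution a \emph{shift}.

For small $\sigma>0$, the map $t\mapsto t-\sigma w'(t)$ on $[-1,M]$ is increasing, is $1$-Lipschitz and fixes $0$. So $g_x-\sigma w'(g_x)\in\cF_{s_x}$, and minimality gives $\E_{\mu_i}[u_xw'(g_x)]\ge0$. By convexity,
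\begin{equation}\label{eq:cost}
\langle w(g)\rangle\le\langle w(h)\rangle=W(h).
\end{equation}

Next define
\[
\delta_x(y)=\E_{z\sim\mu_{i'}}u_x(y+z)^2+\tau s_x-\mathcal E_{i'}(x+y)\ge0.
\]
A shift and the choice of $i$ give $\langle\delta\rangle=O(\tau H)$. Put
\[
\bar u_x(y)=\E_{z\sim\mu_{i'}}u_x(y+z),\qquad U_x(y)=\sup_{\chi\in\wh G}\big|\E_{z\sim\mu_{i'}}u_x(y+z)e(-\chi(z))\big|.
\]
We can add to $g_x(y+\cdot)$ the constant $\bar u_x(y)$, or the function $\mathrm{Re}(\zeta e(\chi))$ with $\zeta$ the Fourier coefficient in the last display, and then truncate to $[-1,M]$. The result lies in $\cF_{s_x}$ or $\cF_{s_x+1}$, respectively. The mean square error drops by at least $\bar u_x(y)^2$ or $|\zeta|^2$. Comparison with $\mathcal E_{i'}(x+y)$ yields
\begin{equation}\label{eq:unif}
\bar u^2\le\delta,\qquad U^2\le\delta+\tau.
\end{equation}

In Steps 2 and 3, $j$ is any index with $i<j<i'$, and $d$ has law $\phi=\mu_j*\mu_j$.

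\smallskip
\noindent\textbf{Step 2: counting.} We claim that
\begin{equation}\label{eq:step2}
D_\phi(h)=\big\langle\E_d\,p\big(g(y),g(y+d),g(y+2d)\big)\big\rangle+O(M\sqrt\tau H).
\end{equation}
With $h$ in place of $g$ this is an identity. The difference telescopes into quadratic and cubic terms, each having one factor $u$ and other factors $f,f'\in\{h,g\}$. After shifting $y$, we may assume that $u$ is evaluated at $y$.

A quadratic term is $\langle\E_d\,u(y)f(y+kd)\rangle$ with $k\in\{\pm1,\pm2\}$. Shift $(y,d)$ to $(y+z,d-z/k)$ and average over $z\sim\mu_{i'}$. This replaces $u$ by $\bar u$, so the term is $O(\sqrt\tau H)$ by \eqref{eq:unif} and Cauchy--Schwarz.

A cubic term is $\langle\E_d\,u(y)f(y+kd)f'(y+k'd)\rangle$, where $(k,k')$ is $(1,2)$, $(-1,1)$ or $(-2,-1)$. Shift $(y,d)$ to $(y+z,d-z/k')$ and average over $z\sim\mu_{i'}$. For fixed $x$ and $y$, the summand becomes
\[
\E_z\,u_x(y+z)\sum_d\phi(d)V(d+t)V'(d),
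\]
where $V(d)=f_x(y+kd)$, $V'(d)=f'_x(y+k'd)$ and $t=z/k-z/k'\in\{z/2,-2z\}$. Replacing $\phi(d)$ by $\sqrt{\phi(d)\phi(d+t)}$ changes $\phi$ by $O(Q\rho)$ in $\ell^1$, so it costs no more than a shift. Every character evaluated at $t$ agrees with a character evaluated at $z$. Parseval's identity, applied to $\sqrt\phi\,V$ and $\sqrt\phi\,V'$, therefore bounds the new summand by
\[
U_x(y)\|V\|_{L^2(\phi)}\|V'\|_{L^2(\phi)}\le\sqrt\tau\,\|V\|_{L^2(\phi)}\|V'\|_{L^2(\phi)}+M\sqrt{\delta_x(y)}\,\|V'\|_{L^2(\phi)}.
\]
After one more shift, $\langle\|V\|^2_{L^2(\phi)}\rangle$ and $\langle\|V'\|^2_{L^2(\phi)}\rangle$ are seen to be $O(H)$. Cauchy--Schwarz now gives \eqref{eq:step2}.

\smallskip
\noindent\textbf{Step 3: local means.} On $[-1,M]$ we have $|w(t)-w(t')|=O(M|t-t'|(|t|+|t'|))$. Since $\|\mu_0*\mu_j-\mu_0\|_1\le Q\rho$, Jensen's inequality gives
\[
W(h*\mu_0)\le W(h*\mu_0*\mu_j)+O(\tau H)\le W(h*\mu_j)+O(\tau H).
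\]
Shifts and Jensen's inequality also give
\[
\langle(u*\mu_j)^2\rangle=\langle(\bar u*\mu_j)^2\rangle+O(\tau H)\le\langle\bar u^2\rangle+O(\tau H)=O(\tau H).
\]
As $W(h*\mu_j)=\langle w(g*\mu_j+u*\mu_j)\rangle$, we conclude that
\begin{equation}\label{eq:step3}
W(h*\mu_0)\le\langle w(g*\mu_j)\rangle+O(M\sqrt\tau H).
\end{equation}

\smallskip
\noindent\textbf{Step 4: equidistribution.} Fix $x$ with $s=s_x\ge1$, and write $g_x=\Phi\circ\xi$. A Fej\'er mean $P\colon\TT^s\to[-1,M]$ of $\Phi$, of degree $R$ in each variable, is uniformly within $\tau^2$ of $\Phi$. Let $\Omega=\ZZ^s\cap[-3R,3R]^s$, so that $|\Omega|\le\omega$, and put
\[
Z_j=\{k\in\Omega:|\wh{\mu_j}(k\cdot\xi)|\ge\gamma\}.
\]
The definition of a chain gives
\begin{equation}\label{eq:near1}
|e(k\cdot\xi(z/Q))-1|\le\rho/\gamma\qquad(k\in Z_{j-1},\ z\in\supp\mu_j).
\end{equation}
In particular $Z_{j-1}\subset Z_j$. Call $j$ \emph{good} for $x$ if equality holds. All but at most $\omega$ indices are good.

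Let $j$ be good. Let $\Gamma$ consist of the $k\in\ZZ^s$ whose order modulo the group generated by $Z_j$ is finite (if $G=\ZZ$) or a power of $2$ (if $G$ is finite). Then $X=\Gamma^\perp\subset\TT^s$ has dual $\ZZ^s/\Gamma$, so it is admissible.

Take $k\in\Gamma\cap\Omega$, of order $q$. We claim that there is a relation
\[
qk=\sum_{k'\in Z_j}n_{k'}k',\qquad n_{k'}\in\ZZ,\qquad q+\sum|n_{k'}|\le q_0=\exp(M^{O(1)}).
\]
Choose a maximal linearly independent subset of $Z_j$ and a nonzero maximal minor $m$ of it, so that $|m|\le s!(3R)^s$. By Cramer's rule, $m$ times any integer vector in the span is an integer combination of this subset. Thus $q$ divides $m$, and the coefficients of the other elements of $Z_j$ can be reduced modulo $m$. Cramer's rule then bounds the remaining coefficients. This proves the claim and defines $q_0$.

Now $q$ divides $Q$, and $Z_j=Z_{j-1}$. So \eqref{eq:near1} gives $|e(k\cdot\xi(z))-1|\le Qq_0\rho/\gamma=\gamma$ on $\supp\mu_j$. If instead $k\in\Omega\setminus\Gamma$, then $k\notin Z_j$. Therefore
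\[
\wh{\mu_j}(k\cdot\xi)=1_\Gamma(k)+O(\gamma)\qquad(k\in\Omega).
\]
Apply \eqref{eq:valid} to the function $P(\xi(y)+\cdot)$ on $X$. Expanding $P$ in characters shows that each average over $X$ is within $O(M^3\omega^3\gamma)=O(\tau^2)$ of the corresponding average over $\xi(z)$ and $\xi(d)$, where $z\sim\mu_j$ and $d\sim\phi$. Hence, for every $y$,
\begin{multline}\label{eq:step4}
a\,w\big((g_x*\mu_j)(y)\big)\le\E_z\,w(g_x(y+z))\\
+b\,\E_{z,d}\,p\big(g_x(y+z),g_x(y+z+d),g_x(y+z+2d)\big)+\theta,
\end{multline}
up to an error $O((1+a+b)M^2\tau^2)$.

If $j$ is not good for $x$, then \eqref{eq:step4} holds trivially with error $O((1+a+b)M^3)$. If $s_x=0$, it holds with no error. If $x$ is not within distance $L$ of $\supp h$, then $g_x=0$ and the term $\theta$ can be dropped as well.

At most $H/\tau$ points have $s_x\ge1$. By averaging, some $j$ with $i<j<i'$ is good for all but at most $\tau H$ of them. For this $j$, sum \eqref{eq:step4} over $x$, average over $y\sim\mu_i$, and remove $z$ by a shift. The total error is $O((1+a+b)M^3\tau H)$. Combining the result with \eqref{eq:cost}, \eqref{eq:step2} and \eqref{eq:step3} completes the proof, as $M\sqrt\tau=M^{-2}$.
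\end{proof}

\subsection{Removing one exponential}

\begin{proposition}\label{prop:step}
There is a constant $C_0\ge1$ such that the following holds. Let $M\ge C_0$, $K\ge\exp\exp(M^{C_0})$ and $K^+=\exp(K^7)$. Let $h\colon G\to[-1,\infty)$ be finitely supported, with $W(h)\le KL$. Then there is $h'\colon G\to[-1,\infty)$, supported within distance $L/K$ of $\supp h$, such that
\begin{align}
D^K(h')&\le D^K(h)+W(h)/M,\label{eq:keep}\\
aW(h')&\le W(h)+bD^{K^+}(h)+\theta\nu(h)+(1+a+b)W(h)/M\label{eq:drop}
\end{align}
for every valid triple $(a,b,\theta)$.
\end{proposition}

\begin{proof}
Put $f=\min(h,M)$. Then $2\|f\|_2^2\le W(f)\le W(h)$. Since $\prod(1+t_i)$ is nondecreasing in each $t_i\ge-1$, we have for every $d$
\begin{equation}\label{eq:trunc}
D_d(f)\le D_d(h)+3\sum_x(h(x)-M)_+\le D_d(h)+3W(h)/M^2.
\end{equation}

Partition $G$ into blocks $I$ of size $L$, using intervals if $G=\ZZ$, and put $f_I=f1_I$. Let $S_I$ be the set of $\xi$ with $|\wh{f_I}(\xi)|\ge L/K^2$ if $G$ is finite, and a maximal $1/L$-separated subset of this set if $G=\ZZ$. Parseval's identity or the large sieve \cite{MV} gives $\sum_{\xi\in S_I}|\wh{f_I}(\xi)|^2\le2L\|f_I\|_2^2$. So $S=\bigcup S_I$ has size at most $K^4W(h)/L\le K^5$.

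Apply Lemma~\ref{lem:chain} to $S$ with the parameters of Proposition~\ref{prop:local}, and put $h'=f*\mu_0$. Each $\mu_j*\mu_j$ is a $K^+$-kernel. So Proposition~\ref{prop:local} and \eqref{eq:trunc} give \eqref{eq:drop}.

If $|\wh{f_I}(\xi)|\ge L/K^2$, then $\|\xi(y)\|\le2K^{-4}$ on $\supp\mu_0$. Also $\|\wh{f_I}\|_\infty\le ML$. Hence all Fourier coefficients of $f_I-f_I*\mu_0$ are $O(L/K^2)$.

Let $\phi$ be a $K$-kernel. The quadratic term in \eqref{eq:split} does not increase when $f$ is replaced by $h'$. The cubic term changes by three terms, each with one argument $f-h'=\sum_I(f_I-f_I*\mu_0)$. In the summand for $I$, the other two arguments may be restricted to the points within distance $3L$ of $I$. These neighborhoods overlap boundedly, so \eqref{eq:count} bounds the change by $O((K/L)(L/K^2)\|f\|_2^2)=O(W(h)/K)$. With \eqref{eq:trunc}, this proves \eqref{eq:keep}.
\end{proof}

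\subsection{Proofs of Theorem~\ref{th:upper} and the upper bound in Theorem~\ref{th:groups}}

Let $A$ have density at least $\alpha$ in $[N]$, or in a finite group $G$ of odd order $N$. Suppose that every nonzero difference gives fewer than $(\alpha^3-\epsilon)N$ 3-APs, and that $\eta=\epsilon/\alpha^3<1$. We must bound $N$.

\smallskip
\noindent\textbf{Parameters.} Fix a large constant $y^*$. Put $y_0=\eta/200$ if $G=\ZZ$, and $y_0=\sqrt\eta/2$ if $G$ is finite. Define
\[
y_{i+1}=\begin{cases}\lambda_G\,y_i&\text{if }y_i<y^*,\\
y_i/r(n_i),\text{ where }n_i=2^{\lfloor(\log_2y_i)/20\rfloor},&\text{if }y_i\ge y^*\text{ and }G=\ZZ,\\
12y_i&\text{if }y_i\ge y^*\text{ and $G$ is finite}.\end{cases}
\]
Let $k$ be the first index with $y_k\ge\alpha^{-2}$.

In the second case of the recursion, $t_i=\log_2y_i$ satisfies $t_{i+1}=t_i+\psi(t_i/20)\le2t_i$. So $\int_{t_i}^{t_{i+1}}dt/\psi(t/40)\ge1$. For $i<k$, these intervals lie in $[80,4\log_2(1/\alpha)]$. Thus
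\begin{equation}\label{eq:kZ}
k\le\log_\lambda(1/\eta)+40\cR(\alpha)+O(1)\qquad(G=\ZZ).
\end{equation}
For finite $G$, since $12^3>36^2$,
\begin{equation}\label{eq:kG}
k\le\log_{36}(1/\eta)+\log_{12}(\alpha^{-2})+O(1)\le\log_{36}(1/\epsilon)+O(1).
\end{equation}

With a large constant $C_1$, put
\[
M_i=C_12^iy_{i+1}/\eta,\qquad K_0=\exp\exp(M_0^{C_0}),\qquad K_{i+1}=\exp(K_i^7).
\]
We have $M_{i+1}\le M_i^2$, so $K_i\ge\exp\exp(M_i^{C_0})$ for all $i$. Moreover, $K_0=O(1)$ if $G=\ZZ$, and $\log^*K_0\le\log^*(1/\epsilon)+O(1)$ if $G$ is finite. By \eqref{eq:kZ} and \eqref{eq:kG}, it suffices to derive a contradiction from $N\ge K_k^2$. Note that $K_k\ge M_k^2\ge C_1^2(\alpha\eta)^{-2}$.

\smallskip
\noindent\textbf{The initial function.} If $G$ is finite, put $\Delta=\eta N/2$ and $F=(N/|A|)1_A$. If $G=\ZZ$, put $L=\Delta=\lfloor\eta N/10\rfloor$, and let $F$ equal $(N/|A|)1_A$ on $[1-2L,N+2L]$ and $1$ elsewhere. In both cases $\eta N/20\le\Delta\le L$. The function $h_k=F-1$ satisfies
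\[
W(h_k)\le\alpha^{-2}N,\qquad D_d(h_k)\le-2\Delta\quad(d\ne0,\ |d|\le L).
\]
For finite $G$ this is immediate. For $G=\ZZ$ we have $\sum h_k=-4L$, which gives $W(h_k)\le\alpha^{-2}N-N+8L$. For $0<d\le L$, consider $\sum_x(F(x)F(x+d)F(x+2d)-1)$. The points of $[N]$ contribute at most $-10L$, the $4L$ adjacent points contribute $-4L$, and every other term is nonpositive. So $D_{\pm d}(h_k)\le-14L+12L$.

Taking account of the difference $d=0$, we obtain
\[
D^{K_k}(h_k)\le-2\Delta+(K_k/L)\cdot2\alpha^{-2}N\le-\Delta.
\]

\smallskip
\noindent\textbf{The iteration.} For $i=k-1,\dots,0$, obtain $h_i$ from $h_{i+1}$ by Proposition~\ref{prop:step} with $M=M_i$ and $K=K_i$. The supports grow by a total distance of at most $L$, so always $\nu(h_i)\le2N$. We show by downward induction that
\[
W(h_i)\le y_iN,\qquad D^{K_i}(h_i)\le-(1/2+2^{-i-1})\Delta.
\]
Assume this for $i+1$. Then $W(h_{i+1})/M_i\le20\cdot2^{-i}\Delta/C_1$. In particular $W(h_{i+1})\le K_iL$, so the proposition applies, and \eqref{eq:keep} gives the second bound.

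For the first bound we use \eqref{eq:drop} and Lemma~\ref{lem:valid}. If $y_i<y^*$, take the triple $(\lambda_G,\lambda_G-1,0)$. The negative term $bD^{K_{i+1}}(h_{i+1})$ absorbs the error, so $W(h_i)\le W(h_{i+1})/\lambda_G\le y_iN$. If $y_i\ge y^*$, take the other triple in the lemma, with $n=n_i$ when $G=\ZZ$. Then $1+a+b\le M_i$. For $G=\ZZ$ we get
\[
W(h_i)\le64r(n_i)^2(2y_{i+1}+Cn_i^{10})N\le(128r(n_i)y_i+C\sqrt{y_i})N.
\]
For finite $G$ we get $W(h_i)\le(24y_i+C)N/36$. Both bounds are at most $y_iN$ when $y^*$ is large, the first by Roth's theorem.

\smallskip
\noindent\textbf{The contradiction.} We have reached $h_0$ with $W(h_0)\le y_0N$ and $D^{K_0}(h_0)\le-\Delta/2$. If $G=\ZZ$, this contradicts $|D_d(h_0)|\le2W(h_0)\le\Delta/5$.

If $G$ is finite, put $v=\|h_0\|_2^2$ and $\beta=\|\wh{h_0}\|_\infty=|\wh{h_0}(\xi)|$. By \eqref{eq:split} and \eqref{eq:count}, the uniform kernel gives
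\[
3|\wh{h_0}(0)|^2-\beta v\le-\eta N^2/4.
\]
So $\beta v\ge\eta N^2/4$, and $\beta\le v$ if $\xi=0$. If $\xi\ne0$, the kernel $\phi(d)=(1+\cos2\pi\xi(d))/N$ gives $2\beta^2-2\beta v\le0$, and again $\beta\le v$. Therefore $W(h_0)\ge2v\ge\sqrt\eta N>y_0N$, a contradiction. \qed

\section{Lower bound construction: preparations}\label{sec:prep}

We first need near-extremizers for \eqref{eq:cube} that are uniformly bounded and have controlled degree. The degree is reduced by moving the large frequencies, as in Croot \cite{Cr} and Candela and Sisask \cite{CS}.

\begin{lemma}\label{lem:model}
For $0<\delta\le c$ there is a trigonometric polynomial $g\colon\TT\to[0,5]$, of mean $1$ and degree at most $\exp(\delta^{-C})$, with
\[
1-\Lambda(g)\ge c,\qquad\E g^3-1\le(\lambda-1+\delta)(1-\Lambda(g)).
\]
\end{lemma}

\begin{proof}
Put $\lambda'=\lambda+\delta/2<18$ and $I(g)=\E g^3+(\lambda'-1)\Lambda(g)-\lambda'(\E g)^3$. Choose a continuous $g_0\ge0$ of mean $1$ with $I(g_0)<0$, so that $\E g_0^3<18$. Let $g_1=\min(g_0,\sqrt{18})$ and $t=1-\E g_1$. Since $(y-\sqrt{18})_+\le4y^3/(27\cdot18)$ for $y\ge0$, we have $t\le4/27$. Also $I(g_1)\le I(g_0)-54t+3\lambda't<0$. So $g_2=g_1/\E g_1$ has mean $1$, is at most $5$, and has $I(g_2)<0$. With $v=\E(g_2-1)^2$, \eqref{eq:v32} gives
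\[
2v\le\E g_2^3-1<17(1-\Lambda(g_2))\le17v^{3/2}.
\]
Thus $v\ge c$ and $1-\Lambda(g_2)\ge c$.

Let $\tau$ be a small constant multiple of $\delta$. Let $\xi=(\xi_1,\dots,\xi_s)$ list the frequencies where $|\wh{g_2}|\ge\tau$, so that $s\le25\tau^{-2}$. Put $R=\lceil\tau^{-5}\rceil$ and
\[
\Phi(z)=\prod_{i=1}^s\cos^{2R}(\pi z_i),\qquad\sigma=\E_y\Phi(y\xi),\qquad P(z)=\sigma^{-1}\E_y[g_2(y)\Phi(z-y\xi)].
\]
The Fourier coefficients of $\Phi$ are nonnegative. Hence $\sigma\ge(2R+1)^{-s}$ and $\E_y\Phi(z-y\xi)\le\sigma$, so $0\le P\le5$ on $\TT^s$.

If $\|y\xi_i\|\ge\tau$, then $\Phi(y\xi)\le e^{-4R\tau^2}\le\tau\sigma$. So the probability density $\Phi(y\xi)/\sigma$ has Fourier coefficient $1-O(\tau)$ at each $\xi_i$. Its convolution with $g_2$ is $g_3(x)=P(x\xi)$. It follows that $\E g_3=1$, $\E g_3^3\le\E g_2^3$ and $\|\wh{g_3}-\wh{g_2}\|_\infty=O(\tau)$. Hence $\Lambda(g_3)=\Lambda(g_2)+O(\tau)$, and $g_3$ has all the required properties except the bound on the degree.

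The averages $\E g_3$, $\E g_3^3$ and $\Lambda(g_3)$ are determined by $P$ and the set $Z=\{k\in\ZZ^s\cap[-3R,3R]^s:k\cdot\xi=0\}$. By Cramer's rule, the real subspace $Z^\perp$ has a basis of integer vectors $b_i$ with entries at most $\exp(\tau^{-O(1)})$. Since $\xi\in Z^\perp$, every $k\notin Z$ in the box has $k\cdot b_i\ne0$ for some $i$. So for a large enough integer $T=\exp(\tau^{-O(1)})$, the vector $\xi'=\sum T^ib_i$ gives the same set $Z$. Take $g(x)=P(x\xi')$.
\end{proof}

The second model function has very few 3-APs. Fix a large constant $B$, and for $Y\ge5$ put
\[
Y^+=16Y\cdot2^{\psi(B\log_2Y)}\le Y^{B+3}.
\]

\begin{lemma}\label{lem:behrend}
For $Y\ge5$ there is a trigonometric polynomial $g\colon\TT\to[0,Y^+/Y]$, of mean $1$ and degree $Y^{O(1)}$, with $\Lambda(g)\le Y^{-3}/8$.
\end{lemma}

\begin{proof}
Let $n=2^{\lfloor B\log_2Y\rfloor}$, and let $S\subset[n]$ be a set of size $r(n)n$ with no nontrivial 3-AP. Let $g_0$ equal $16/r(n)=Y^+/Y$ on the arcs $[a/(4n),a/(4n)+1/(16n)]$ with $a\in S$, and $0$ elsewhere. Then $\E g_0=1$. Every 3-AP in the support lies in a single arc. So $\Lambda(g_0)\le16/(nr(n)^2)=O(n^{-1/2})$ by Behrend's bound. A Fej\'er mean $g$ of degree $n^{O(1)}$ has $\E|g-g_0|\le n^{-3}$, and hence $\Lambda(g)=O(n^{-1/2})$. This suffices when $B$ is large.
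\end{proof}

The next lemma is a version of the random modification step of \cite{FPZ}.

\begin{lemma}\label{lem:level}
Let $n\ge C$ be odd. Let $g\colon\TT\to[0,n^{1/100}]$ be a trigonometric polynomial of mean $1$ and degree $R\le\exp(n^{1/3})$. Let $\mathcal V$ be a family of at most $n$ functions $\ZZ\to[0,5]$, each $n$-periodic and of mean $1$. Then there are a prime $m\ge e^{\sqrt n}$ and an $nm$-periodic function $\Gamma\colon\ZZ\to[0,\max g]$ with the following properties.
\begin{enumerate}
\item On each residue class modulo $n$, the averages of $\Gamma,\Gamma^2,\Gamma^3$ are $1,\E g^2,\E g^3$.
\item If $n\nmid d$, then on each residue class modulo $n$, the product of any of the factors $\Gamma(x)$, $\Gamma(x+d)$, $\Gamma(x+2d)$ has average $1$.
\item If $n\mid d$ and $m\nmid d$, then for all $V\in\mathcal V$,
\[
\E_x[\Gamma(x)\Gamma(x+d)\Gamma(x+2d)]\le\Lambda(g)+n^{-1/5},\qquad\E_x[V(x)\Gamma(x)\Gamma(x+d)]\le1+n^{-1/5}.
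\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $m\in[e^{\sqrt n},2e^{\sqrt n}]$. Choose independent uniform $a_u\in\ZZ_m$ for $u\in\ZZ_n$, and set $\Gamma(x)=g(a_ux/m)$ for $x\equiv u\pmod n$. With probability at least $1-n^3(2R+1)^3/m=1-o(1)$, no three of the $a_u$ satisfy a nontrivial linear relation modulo $m$ with coefficients in $[-R,R]$. In particular, none of them is zero.

On a residue class modulo $n$, $x$ is uniform modulo $m$. Since $3R<m$, expanding $g$ in characters gives (i). If $n\nmid d$, then $x,x+d,x+2d$ lie in distinct classes modulo $n$, and the same expansion gives (ii).

In (iii), the averages over the class $u$ equal
\[
\E_{y\in\TT}[g(y)g(y+t_u)g(y+2t_u)]\quad\text{and}\quad V(u)\,\E_{y\in\TT}[g(y)g(y+t_u)],\qquad t_u=a_ud/m.
\]
For fixed $d$, these expressions are independent for different $u$. They lie in $[0,5n^{3/100}]$ and have expectations $\Lambda(g)$ and $V(u)$. So each of the at most $m(n+1)$ required inequalities fails with probability at most $2\exp(-cn^{0.54})$. A union bound finishes the proof.
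\end{proof}

\section{Lower bound construction for vector spaces}\label{sec:vector}

We prove the lower bound in Theorem~\ref{th:groups} by tuning the construction of \cite{FP1}. The model function is $g=\frac32\cdot1_{\FF_3\setminus\{0\}}$. It has mean $1$ and mean cube $9/4$, and its support contains no nontrivial 3-AP.

Let $s_1$ be a large constant. Define
\[
\delta_i=2^{-i}/100,\qquad\ell_i=\lceil s_i/(1-9\delta_i)\rceil,\qquad s_{i+1}=s_i+5\ell_i,
\]
so that $\ell_i=O(6^i)$. Define also $n_i=\ell_i|U_1|\cdots|U_{i-1}|$ and $U_i=\FF_3^{\lfloor\sqrt{n_i}\rfloor}$. Then $n_{i+1}\ge e^{\sqrt{n_i}}$ and $n_i\ge\delta_i^{-5}$.

Given a large $k$, choose a vector space $V$ over $\FF_3$ of size $q=O(6^k)$ and disjoint sets $I_1,\dots,I_k\subset V\setminus\{0\}$ with $|I_i|=\ell_i$. Let $G=V\times U_1\times\dots\times U_k$. A \emph{cell of level $i$} is one of the $n_i$ elements of $I_i\times U_1\times\dots\times U_{i-1}$. Assign a vector $a_u\in U_i$ to each such cell $u$, so that:
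\begin{itemize}
\item any three of these vectors are linearly independent;
\item each nonzero $z\in U_i$ is orthogonal to at most a $1/3+\delta_i$ fraction of them.
\end{itemize}
A random assignment works, as it fails with probability at most $27n_i^3/|U_i|+2|U_i|\exp(-2\delta_i^2n_i)<1$.

Define $F(v,x_1,\dots,x_k)$ to be $0$ if $v=0$. If $v\in I_i$, let it be $g(a_u\cdot x_i)$, where $u=(v,x_1,\dots,x_{i-1})$. Let it be $1$ otherwise. Then $\E F=1-1/q$. We claim that for every nonzero $d=(d_0,\dots,d_k)$,
\begin{equation}\label{eq:F3}
\E_x[F(x)F(x+d)F(x+2d)]\le1-3/q\le(\E F)^3-2/q^2.
\end{equation}

Suppose that $d_0\ne0$. Factors of the same level come from distinct cells, so they involve independent linear forms. Averaging over $x_k,x_{k-1},\dots,x_1$ in turn replaces each of them by $1$. So the average is exactly $1-3/q$.

Otherwise, let $j\ge1$ be the first index with $d_j\ne0$, and average with $v$ fixed. For $v\in I_i$, the result is $9/4$ if $i<j$, and it is $1$ if $i>j$, again by independence. Its mean over $v\in I_j$ is at most $\frac94(\frac13+\delta_j)$. So $q$ times the left side of \eqref{eq:F3} is at most
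\[
q-1+\tfrac54\sum_{i<j}\ell_i-\tfrac14(1-9\delta_j)\ell_j\le q-1-s_1/4\le q-3.
\]

Finally, include each $x$ in $A$ independently with probability $2F(x)/3$. By McDiarmid's inequality, with positive probability the density $\alpha$ of $A$ and its 3-AP densities for all $d\ne0$ are within $O(\sqrt{\log|G|/|G|})=o(q^{-2})$ of their expectations. These 3-AP densities are then less than $\alpha^3-q^{-2}/2$. So $N_{\rm odd}(\epsilon)>|G|$ for all $\epsilon\le c\,36^{-k}$, while $\log^*|G|\ge k-O(1)$. \qed

\section{Lower bound construction for intervals}\label{sec:intervals}

We separate the position of a point in $[N]$ from its residue class.

\begin{definition}
Let $n$ be odd. An \emph{$(n,Y)$-template of deficit $\beta$} is a function $F\colon[0,1]\times\ZZ\to[0,Y]$ with the following properties. Each $F(t,\cdot)$ is $n$-periodic and has mean $1$. The interval $[0,1]$ splits into at most $n$ intervals on each of which $F$ does not depend on $t$. Finally, whenever $0\le\sigma\le1/2$ and $n\nmid d$,
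\begin{equation}\label{eq:template}
\int_0^{1-2\sigma}\E_x[F(t,x)F(t+\sigma,x+d)F(t+2\sigma,x+2d)]\,dt\le1-\beta.
\end{equation}
\end{definition}

\subsection{The construction}

\begin{lemma}\label{lem:windows}
Fix a sufficiently large odd constant $n_0$. There are integers $n_k\ge e^{\sqrt{n_{k-1}}}$ such that, for every $k\ge0$, there is an $(n_k,5)$-template of deficit $c\lambda^{-k}$.
\end{lemma}

\begin{proof}
Let $\Gamma_0(x)$ be $0$ if $n_0\mid x$, and $n_0/(n_0-1)$ otherwise. For $n_0\nmid d$, its density of 3-APs with difference $d$ is $1-\gamma_0$, where $\gamma_0=(3n_0-1)/(n_0-1)^3$. Also $\E_x[\Gamma_0(x)\Gamma_0(x+d)]\le1$. Put $e_0=0$.

For $i\ge1$, take $g_i$ from Lemma~\ref{lem:model} with $\delta=\delta_i=n_{i-1}^{-c}$, where $c$ is small enough that the degree is at most $\exp(n_{i-1}^{1/3})$. Apply Lemma~\ref{lem:level} to $n_{i-1}$, $g_i$ and $\mathcal V=\{1,\Gamma_0,\dots,\Gamma_{i-1}\}$. This gives a function $\Gamma_i$ of period $n_i=n_{i-1}m_i$. Put $\gamma_i=1-\Lambda(g_i)$ and $e_i=n_{i-1}^{-1/5}$.

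With $b_i=\E\Gamma_i^3-1$, define
\[
s_j=1+\sum_{i<j}b_i\ell_i,\qquad\ell_j=s_j/(\gamma_j-e_j).
\]
For $j\ge1$, Lemma~\ref{lem:model} gives $s_{j+1}\le(\lambda+O(\delta_j+e_j))s_j$. These errors are summable, so $\ell:=\ell_0+\dots+\ell_k=O(\lambda^k)$. Cut $[0,1]$ into consecutive intervals $I_0,\dots,I_k$ of lengths $\ell_i/\ell$, and set $F(t,\cdot)=\Gamma_i$ for $t\in I_i$.

Let $n_k\nmid d$, and let $j$ be the least index with $n_j\nmid d$. The integrand in \eqref{eq:template} has the form
\[
\Theta=\E_x[\Gamma_{i_0}(x)\Gamma_{i_1}(x+d)\Gamma_{i_2}(x+2d)],\qquad i_0\le i_1\le i_2.
\]
By Lemma~\ref{lem:level}(i), a factor whose index exceeds that of all the others can be deleted. We distinguish three cases according to the middle index.
\begin{itemize}
\item If $i_1>j$, then Lemma~\ref{lem:level}(ii) lets us delete all factors of index greater than $j$, starting with the highest. At most one factor remains, so $\Theta=1$.
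\item If $i_1<j$, then $d$ is a period of $\Gamma_{i_0}$ and $\Gamma_{i_1}$. By Lemma~\ref{lem:level}(i), $\Theta$ is $1$, $\E\Gamma_{i_1}^2$ or $\E\Gamma_{i_1}^3$. So $\Theta\le1+b_{i_1}$.
\item If $i_1=j$, then $\Theta\le1+e_j$, and $\Theta\le1+e_j-\gamma_j$ when all three indices equal $j$. This follows from Lemma~\ref{lem:level}(iii), or from the properties of $\Gamma_0$ if $j=0$.
\end{itemize}
All three indices equal $j$ for a set of $t$ of measure at least $\ell_j/\ell-2\sigma$. Since $\gamma_j\le1$, the integral is at most
\[
1-2\sigma+\frac1\ell\Big(\sum_{i<j}b_i\ell_i+e_j\ell_j\Big)-\gamma_j\Big(\frac{\ell_j}\ell-2\sigma\Big)\le1-\frac1\ell.\qedhere
\]
\end{proof}

We can add further levels at the price of raising $Y$. Fix a constant $B'$ that is large in terms of $B$.

\begin{lemma}\label{lem:multiply}
Suppose that there is an $(n,Y)$-template of deficit $\beta\le3/4$, with $Y\ge5$ and $n\ge Y^{B'}$. Then there is an $(n',Y^+)$-template of deficit $\beta$, with $n'\ge e^{\sqrt n}\ge(Y^+)^{B'}$.
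\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:level} to $n$ and the function $g$ of Lemma~\ref{lem:behrend}. Put $n'=nm$, and replace the template $F(t,x)$ by $F(t,x)\Gamma(x)$. The means are unchanged by (i). For $n\nmid d$, the integrand in \eqref{eq:template} is unchanged by (ii). For $n\mid d$ and $n'\nmid d$, it is at most $Y^3(\Lambda(g)+n^{-1/5})\le1/4$ by (iii).
\end{proof}

The last level deals with all remaining differences and produces a set.

\begin{lemma}\label{lem:set}
Let $\alpha\le c$ and $\eta=\epsilon/\alpha^3\le1/2$. Suppose that there is an $(n,Y)$-template of deficit $3\eta/2$, with $Y\ge5$, $2\alpha Y^+\le1$ and $n\ge\epsilon^{-3}$. Then $N_0(\alpha,\epsilon)>n^3$.
\end{lemma}

\begin{proof}
Put $N=n^3$ and $\alpha'=(1+\eta/10)\alpha$. Let $F$ be the template, and take $g$ from Lemma~\ref{lem:behrend}. Choose independent uniform $a_u,b_u\in\TT$ for $u\in\ZZ_n$. Given these, include each $x\in[N]$ in $A$ independently with probability
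\[
\alpha'F(x/N,x)\,g(a_ux+b_u)\le1,\qquad u=x\bmod n.
\]

The range of $x$ splits into $O(n)$ intervals on which the products of values of $F$ below are $n$-periodic. Since $\alpha'Y\le1$, replacing them by their means causes an error $O(n^2)=O(\epsilon^3N)$. In particular, the expected size of $A$ is
\[
\alpha'N+O(n^2)\ge(\alpha+\epsilon/20)N.
\]
Let $0<d<N/2$. If $n\nmid d$, then the terms of a 3-AP with difference $d$ lie in distinct classes modulo $n$. By \eqref{eq:template}, the expected number of such 3-APs in $A$ is at most
\[
\alpha'^3(1-3\eta/2)N+O(n^2)\le(\alpha^3-1.1\epsilon)N.
\]
If $n\mid d$, then the three arguments of $g$ form a uniformly random 3-AP in $\TT$. The expected number is then at most $\alpha'^3Y^3\Lambda(g)N\le\alpha'^3N/8$, which satisfies the same bound.

The intersections of $A$ with the $n$ residue classes are independent. Changing one of them changes $|A|$ and each count by at most $3N/n$. So the probability that any of these quantities deviates by $\epsilon N/100$ is at most $2N\exp(-c\epsilon^2n)\le2n^3\exp(-cn^{1/3})<1$. Thus some $A$ has density at least $\alpha$ and fewer than $(\alpha^3-\epsilon)N$ 3-APs with each nonzero difference.
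\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Put $\eta=\epsilon/\alpha^3\le1/2$. We first find an $(n,Y_0)$-template of deficit $3\eta/2$ with
\[
5\le Y_0=O(1),\qquad n\ge\max(Y_0^{B'},\eta^{-6}),\qquad\log^*n\ge\log_\lambda(1/\eta)-O(1).
\]
If $\eta$ is less than a small constant, use Lemma~\ref{lem:windows} with $n_0\ge5^{B'}$ and the largest $k$ such that $c\lambda^{-k}\ge3\eta/2$. Otherwise, let $n$ be a large odd constant. By Behrend's bound there is $S\subset\ZZ_n$ of size $n^{1-o(1)}$ with no nontrivial 3-AP. Then $F(t,x)=(n/|S|)1_S(x)$ is a suitable template.

Put $Y_{i+1}=Y_i^+$, and let $u$ be the largest index with $2\alpha Y_{u+1}\le1$. Such an index exists if $\alpha_0$ is small. Applying Lemma~\ref{lem:multiply} $u$ times gives an $(n',Y_u)$-template of deficit $3\eta/2$, with $n'\ge Y_u^{B'}$ and
\[
\log^*n'\ge\log_\lambda(1/\eta)+u-O(1).
\]
We have $1/\alpha<2Y_{u+2}\le2Y_u^{(B+3)^2}$, so $n'\ge\alpha^{-18}$ when $B'$ is large. Together with $n'\ge\eta^{-6}$, this gives $n'\ge\epsilon^{-3}$. Hence $N_0(\alpha,\epsilon)>n'$ by Lemma~\ref{lem:set}.

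It remains to bound $u$. With $t_i=\log_2Y_i$, we have $t_{i+1}-t_i=4+\psi(Bt_i)=O(\psi(Bt_i))$. Since $\psi$ is nondecreasing and $t_{u+2}>\log_2(1/\alpha)-1$,
\[
C(u+2)\ge\int_{t_0}^{t_{u+2}}\frac{dt}{\psi(Bt)}\ge\frac{\cR(\alpha)}B-O(1).
\]
So $u\ge c\,\cR(\alpha)-O(1)$, as required. \qed

\begin{thebibliography}{99}
\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.
\bibitem{BHK} V. Bergelson, B. Host and B. Kra, Multiple recurrence and nilsequences, \emph{Invent. Math.} 160 (2005), 261--303.
\bibitem{BS} T. F. Bloom and O. Sisask, An improvement to the Kelley--Meka bounds on three-term arithmetic progressions, arXiv:2309.02353.
\bibitem{Bo} J. Bourgain, On triples in arithmetic progression, \emph{Geom. Funct. Anal.} 9 (1999), 968--984.
\bibitem{CS} P. Candela and O. Sisask, On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime, arXiv:1109.2934.
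\bibitem{Cr} E. Croot, The minimal number of three-term arithmetic progressions modulo a prime converges to a limit, arXiv:math/0501004.
\bibitem{FP1} J. Fox and H. T. Pham, Popular progression differences in vector spaces, arXiv:1708.08482.
\bibitem{FP2} J. Fox and H. T. Pham, Popular progression differences in vector spaces II, \emph{Discrete Anal.} 2019:16, 39 pp.
\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, Tower-type bounds for Roth's theorem with popular differences, \emph{J. Eur. Math. Soc.} 25 (2023), 3795--3831.
\bibitem{Gr} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.
\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, \emph{Proc. 64th IEEE FOCS} (2023), 933--973.
\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 148--188.
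\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, \emph{Mathematika} 20 (1973), 119--134.
\bibitem{Ra} R. Raghavan, Improved bounds for 3-progressions, arXiv:2603.27045.
\bibitem{Ro} K. F. Roth, On certain sets of integers, \emph{J. London Math. Soc.} 28 (1953), 104--109.
\bibitem{Ta} T. Tao, Norm convergence of multiple ergodic averages for commuting transformations, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 657--688.
\bibitem{Va} P. Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.
\end{thebibliography}

\end{document}
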